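\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Two-sided orthonormal bases for\\ infinite index subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a separable $II_1$-factor bimodule of infinite dimension has a family of vectors which is an orthonormal basis for both actions if and only if it is extremal. In particular, an infinite index subfactor has a two-sided Pimsner-Popa basis exactly when it is extremal, and the basis can then be taken orthonormal and self-adjoint. This settles the infinite index form of a question of Jones. The finite index question was recently answered, without orthogonality, by Bakshi and Bhat.
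\end{abstract}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Pimsner and Popa introduced bases for subfactors in \cite{PP}. For an inclusion of $II_1$-factors $N\subseteq M$, a basis of $M$ as a right or left $N$-module plays the role of a set of left or right coset representatives for a subgroup $\Lambda\subseteq\Gamma$. When $[\Gamma:\Lambda]<\infty$, one set can always serve both purposes. For arbitrary index, such a \underline{common transversal} exists if and only if each double coset contains as many left cosets as right cosets \cite{Ore}.

Jones asked whether every extremal finite index subfactor has a \underline{two-sided basis}, i.e., a right basis which is also a left basis (see \cite{BB} for the history). Bakshi and Gupta treated regular subfactors \cite{BG}, and Bakshi and Bhat recently gave a positive answer in general \cite{BB}, using Popa's relative Dixmier theorem \cite{PoDix}. Their bases satisfy both reconstruction formulas, but need not be orthogonal. Indeed, an orthonormal basis can only exist when the index is an integer or infinite.

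Extremality was extended to infinite index subfactors by Burns \cite{Burns}, and to bimodules by Penneys \cite{Pen}: a bimodule is \underline{extremal} if each of its sub-bimodules has equal left and right von Neumann dimensions in $[0,\infty]$. A bimodule with a two-sided basis is extremal \cite[Remark 4.5]{Pen}. To our knowledge, the converse has only been established in finite index. The theorem on common transversals leads us to ask:

\begin{quest}\label{quest:Main}
Does every extremal subfactor of infinite index have a two-sided basis? If so, can the basis be chosen orthonormal on both sides?
\end{quest}

We answer both parts positively, and we do so for bimodules.

\begin{thm}\label{thm:Main}
Let $A,B$ be $II_1$-factors, and let $H$ be a separable Hilbert $A-B$ bimodule. Consider the following statements:
\begin{enumerate}
\item[(1)] $H$ is extremal,
\item[(2)] $H$ has a countable two-sided basis, and
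\item[(3)] there is a sequence in $H$ which is an orthonormal basis of both ${}_AH$ and $H_B$.
\end{enumerate}
Then $(3)\Rightarrow(2)\Leftrightarrow(1)$. If $H$ has infinite left or right dimension, then $(1)\Rightarrow(3)$.
\end{thm}

\begin{cor}\label{cor:Subfactor}
An infinite index inclusion $N\subset M$ of $II_1$-factors with separable preduals has a two-sided Pimsner-Popa basis in $L^2(M)$ if and only if it is extremal. In this case, it has a two-sided orthonormal basis which consists of self-adjoint vectors and contains $\widehat 1$.
\end{cor}

For groups, one works with one double coset at a time. This is not possible here. An irreducible summand of $H$ may have non-integer dimension, so the basis vectors must mix different summands. Also, $H$ may have no summand of finite dimension at all.

Our approach is by dilation. A sequence $\zeta$ in $H$ gives two row operators $L(\zeta)$ and $R(\zeta)$, one for each action, and we want both to be unitary. A single contraction has Halmos' unitary dilation \cite{Hal}, which consists of the contraction, its two defect operators, and a corner. The dilations of $L(\zeta)$ and $R(\zeta)$ usually come from different sequences. However, for a class of finite sequences which we call \underline{stages}, we find vectors which serve as defect operators for both sides, after a small rescaling. We then use the \emph{sum} of the two corners, each of which has small norm when viewed from the other side. The result can be turned into another stage with arbitrarily small error, and a Baire category argument finishes the proof.

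\paragraph{Outline:\\}
In Section \ref{sec:Prelim}, we fix notation and prove two perturbation lemmata. In Section \ref{sec:Averaging}, we average tuples over unitaries, and we find vectors in $H$ which imitate the cyclic vector of the coarse bimodule. Section \ref{sec:Stages} defines stages and dilates them into the sum of $H$ and copies of the coarse bimodule. In Subsection \ref{sec:Return}, we move the dilation back into $H$, and in Subsection \ref{sec:Proof}, we prove Theorem \ref{thm:Main} and Corollary \ref{cor:Subfactor}. Section \ref{sec:Examples} gives examples.

\paragraph{Future research:\\}
Our method needs infinite dimension, and it does not decide whether an extremal subfactor of finite integer index has a two-sided orthonormal basis. Also, the vectors in Corollary \ref{cor:Subfactor} are left and right $N$-bounded, but we do not show that they lie in $M$. In view of Popa's question on bases of unitaries \cite{PoAsym}, it would be interesting to know when they can be taken unitary.

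%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:Prelim}

\begin{nota}\mbox{}
\begin{itemize}
\item $A,B$ are $II_1$-factors, and $\tau$ denotes the trace on either. We apply $\tau$ entrywise to matrices, so $\tau\colon M_k(B)\to M_k(\C)$ is a conditional expectation. The norms $\|\cdot\|_1,\|\cdot\|_2$ on matrices come from the non-normalized trace.
\item $H$ is a separable Hilbert $A-B$ bimodule. Sub-bimodules are closed, and $P_K$ is the projection onto $K$. We write $x\op$ for right multiplication by $x$.
\item $C$ and $C\op$ are the commutants of the right and left actions on $H$, with canonical traces $\Tr$ and $\Tr\op$. For a sub-bimodule $K$, we set $Q_K=P_K(C\cap C\op)P_K$.
\end{itemize}
Each statement below has a mirror image, obtained by exchanging the two actions. We use these without separate proof.
\end{nota}

\subsection{Tuples and bases}

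\begin{defn}
Let $\xi=(\xi_1,\dots,\xi_k)$ be a tuple in $H$. Define $V(\xi)\colon\C^k\to H$ by $(c_i)\mapsto\sum_i c_i\xi_i$, and set
$$
\|\xi\|_2^2=\sum_i\|\xi_i\|^2\quad\text{and}\quad \omega_\xi(x)=\sum_i\langle x\xi_i,\xi_i\rangle
$$
for operators $x$ on $H$. We call $\xi$ \underline{right bounded} if $(\widehat{b_i})\mapsto\sum_i\xi_ib_i$ extends to a bounded map $L(\xi)\colon L^2(B)^k\to H$, and \underline{left bounded} if $(\widehat{a_i})\mapsto\sum_ia_i\xi_i$ extends to a bounded map $R(\xi)\colon L^2(A)^k\to H$. We call $\xi$ \underline{bounded} if both hold, and \underline{contractive} if moreover $\|L(\xi)\|\leq1$ and $\|R(\xi)\|\leq 1$. We write
$$
\ell(\xi)=L(\xi)L(\xi)^*\in C\quad\text{and}\quad r(\xi)=R(\xi)R(\xi)^*\in C\op.
$$
The right and left \underline{Gram matrices} of $\xi$ are $L(\xi)^*L(\xi)\in M_k(B)$ and $R(\xi)^*R(\xi)\in M_k(A\op)$.
\end{defn}

Whenever the terms are defined, we have for $x\in C$ and $y\in C\op$ that
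\begin{gather}
\tau(L(\xi)^*L(\eta))=V(\xi)^*V(\eta)=\tau(R(\xi)^*R(\eta)),\label{eq:Scalar}\\
\Tr(x\,\ell(\xi))=\omega_\xi(x),\qquad \Tr\op(y\,r(\xi))=\omega_\xi(y).\label{eq:Trace}
\end{gather}
In particular, $\|V(\xi)\|$ is at most $\|L(\xi)\|$ and at most $\|R(\xi)\|$.

Operators act on tuples entrywise. If $\xi$ is contractive, then so is $a\xi b$ for contractions $a\in A$ and $b\in B$. For matrices $b=(b_{ij})\in M_{k,l}(B)$ and $a=(a_{ij}\op)\in M_{k,l}(A\op)$, define $l$-tuples by $(\xi b)_j=\sum_i\xi_ib_{ij}$ and $(a\cdot\xi)_j=\sum_ia_{ij}\xi_i$. These are bounded if $\xi$ is, and
$$
L(\xi b)=L(\xi)b,\qquad R(a\cdot\xi)=R(\xi)a.
$$
We write $(\xi,\eta)$ for concatenation, under which $\ell$ and $r$ add. We write $\xi\oplus\eta$ for the entrywise sum in a direct sum of bimodules, under which Gram matrices add.

\begin{defn}
A countable family $(\zeta_i)$ of right bounded vectors is a \underline{right basis} if $\sum_i\ell(\zeta_i)=1$ strongly. It is \underline{orthonormal} if also $L(\zeta_i)^*L(\zeta_j)=\delta_{i,j}1$. Left bases are defined using $r$ and $R$. A \underline{two-sided (orthonormal) basis} is a family which is both a right and a left (orthonormal) basis.
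\end{defn}

\begin{rem}\label{rem:ApproxBasis}
Right bases exist \cite{Connes}. Let $\beta$ be an initial segment of one, and let $p\in A$ be the spectral projection for a long interval $[0,t]$ of the density of $\omega_\beta|_A$. Then $p\beta$ is bounded, and $\ell(p\beta)=p\ell(\beta)p$. Hence there are bounded tuples $\beta^n$ with $\ell(\beta^n)\leq1$ and $\ell(\beta^n)\to1$ strongly.
\end{rem}

\subsection{Extremality}

\begin{defn}[\cite{Burns,Pen}]
$H$ is \underline{extremal} if $\Tr(P_K)=\Tr\op(P_K)$ for every sub-bimodule $K$. A subfactor $N\subseteq M$ is extremal if ${}_NL^2(M)_N$ is.
\end{defn}

A sub-bimodule $K$ is \underline{bifinite} if $\Tr(P_K)$ and $\Tr\op(P_K)$ are finite. Then $Q_K$ is finite dimensional, $K$ has a finite right basis, and a vector in $K$ is right bounded if and only if it is left bounded. If $K\neq0$, then $B\op P_K\subseteq P_KC\op P_K$ is a finite index subfactor with relative commutant $Q_K$ (see \cite{Bisch}).

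\begin{thm}[\cite{PoDix}]\label{thm:Dixmier}
If $N\subseteq M$ is a finite index inclusion of $II_1$-factors and $x\in M$, then $E_{N'\cap M}(x)$ lies in the norm closed convex hull of $\{uxu^*\mid u\in U(N)\}$. Here $E_{N'\cap M}$ is the trace-preserving conditional expectation.
\end{thm}

\begin{nota}\label{nota:Extremal}
Suppose $H$ is extremal.
\begin{itemize}
\item $H_d$ is the closed span of the bifinite sub-bimodules. It is the closure of an increasing sequence of them. Set $H_w=H\ominus H_d$. By extremality, each nonzero sub-bimodule of $H_w$ has infinite dimension on both sides.
\item For a tuple $\xi$ and a given bifinite $K$, let $z_\xi\in Q_K^+$ be the element such that
$$
\omega_\xi(y)=\Tr(yz_\xi)=\Tr\op(yz_\xi)\quad\text{for all }y\in Q_K.
$$
\item A \underline{test projection} is a projection $y\in C$ with $\Tr(y)<\infty$, or a projection $y\in C\op$ with $\Tr\op(y)<\infty$. We write $|y|$ for this trace.
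\end{itemize}
\end{nota}

\subsection{Two perturbation lemmata}

\begin{lem}\label{lem:Truncate}
Let $\xi$ be a right bounded $k$-tuple with Gram matrix $G$, and suppose $0\leq G_0\leq c^2$ in $M_k(B)$, where $c>0$. There is a $b\in M_k(B)$ with $\|L(\xi b)\|\leq c$ and $\|\xi-\xi b\|_2^2\leq\|G-G_0\|_1$.
\end{lem}
\begin{proof}
Take $b=\min(1,cG^{-1/2})$. Since $(\sqrt t-c)_+^2\leq(t-c^2)_+$, we have $\|\xi-\xi b\|_2^2\leq\|(G-c^2)_+\|_1$. If $e$ is the support of $(G-c^2)_+$, then $(G-c^2)_+\leq e(G-G_0)e$.
\end{proof}

\begin{lem}\label{lem:Cut}
For each $k$ and $\theta>0$, there is a $\gamma>0$ with the following property. Suppose $\xi,\xi',\xi''$ are $k$-tuples in a bimodule with
$$
\|L(\xi')\|\leq1,\quad\|R(\xi'')\|\leq1,\quad\|\xi-\xi'\|_2\leq\gamma,\quad\|\xi-\xi''\|_2\leq\gamma.
$$
Then there are projections $p\in A$, $q\in B$ and a $t\in(0,1]$ such that $tp\xi q$ is contractive and $\|\xi-tp\xi q\|_2<\theta$.
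\end{lem}
\begin{proof}
Set $\eta=\xi-\xi'$, and let $h\in L^1(B)^+$ be the density of $b\mapsto\omega_\eta(b\op)$, so $\tau(h)\leq\gamma^2$. For $q=1_{[0,\gamma]}(h)$, we have $\tau(1-q)\leq\gamma$ and $\|\eta_iqb\|^2\leq\gamma\|b\|_2^2$ for all $b\in B$. Hence
$$
\|L(\xi q)\|\leq1+\sqrt{k\gamma}\quad\text{and}\quad\|\xi(1-q)\|_2\leq\|\xi'(1-q)\|_2+\gamma\leq\sqrt{k\gamma}+\gamma.
$$
Obtain $p$ from $\xi''$ in the same way, and take $t=(1+\sqrt{k\gamma})^{-1}$. Then $tp\xi q$ is contractive, and $\|\xi-tp\xi q\|_2$ is bounded by a function of $k$ and $\gamma$ which tends to zero with $\gamma$.
\end{proof}

Since $\gamma$ depends on $k$, we will always fix the length of a tuple before choosing the error.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Averaging over unitaries}\label{sec:Averaging}

For this section and the next, $H$ is extremal.

\subsection{One-sided averages}

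A \underline{right average} of $\xi$ is a tuple $(\lambda_1^{1/2}\xi v_1,\dots,\lambda_m^{1/2}\xi v_m)$, where $v_n\in U(B)$, $\lambda_n\geq0$, and $\sum_n\lambda_n=1$. Passing to it does not change $\ell(\xi)$, and it replaces $r(\xi)$ and $V(\xi)V(\xi)^*$ by convex combinations of their conjugates under the $v_n\op$. The use of such averages together with Theorem \ref{thm:Dixmier}, which is the first step below, is taken from \cite{BB}.

\begin{lem}\label{lem:Spread}
Let $K$ be bifinite, let $\xi$ be a bounded tuple in $K\oplus H_w$, and let $\theta>0$. There is an $l$ such that for every $\gamma>0$, there are bounded $l$-tuples $\alpha,\alpha'$ in $K\oplus H_w$ with
$$
\ell(\alpha)=\ell(\xi),\quad\|r(\alpha')-z_\xi\|\leq\theta,\quad\|V(\alpha)\|\leq\theta,\quad\|\alpha-\alpha'\|_2<\gamma.
$$
If $\xi$ lies in $K$, we may take $\alpha'=\alpha$ in $K$.
\end{lem}
\begin{proof}
Fix a small $\theta_1\in(0,\theta]$. By Equation \eqref{eq:Trace}, $z_\xi$ is the expectation of $r(P_K\xi)$ onto $Q_K$. By Theorem \ref{thm:Dixmier}, after passing to a right average we may assume $\|r(P_K\xi)-z_\xi\|\leq\theta_1$.

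Next, $B$ contains unitaries which tend to zero weakly. So for any $m$, we can choose $v_1,\dots,v_m$ making the finite dimensional ranges of the $V(\xi v_n)$ as close to orthogonal as we like. After another average, we may therefore assume $\|V(\xi)\|\leq\theta_1$. Both estimates survive further averaging. If $\xi$ lies in $K$, we are finished.

Let $\eta=P_{H_w}\xi$. We recall an argument from Popa's intertwining technique \cite{PoInt}. The element of least $\|\cdot\|_2$-norm in the closed convex hull of $\{r(\eta v)\mid v\in U(B)\}\subset L^2(C\op,\Tr\op)$ is a positive element of $Q_{H_w}$. Its spectral projections away from zero have finite trace, so it vanishes. Hence for each left bounded tuple $\eta'$,
$$
\inf_{v\in U(B)}\|R(\eta')^*R(\eta v)\|_2^2=\inf_{v\in U(B)}\Tr\op\big(r(\eta')r(\eta v)\big)=0.
$$
Choose $m$ with $\|R(\eta)\|^2\leq m\theta_1^2$. This determines $l$. Given $\gamma$, choose $v_1,\dots,v_m$ in turn so that $\|R(\eta v_n)^*R(\eta v_{n'})\|_2$ is small for $n\neq n'$, and set $\alpha=m^{-1/2}(\xi v_1,\dots,\xi v_m)$. The left Gram matrix of $P_{H_w}\alpha$ is then as close as we like in $\|\cdot\|_1$ to its block diagonal part, which is at most $\theta_1^2$. By Lemma \ref{lem:Truncate}, there is a bounded tuple $\widetilde\eta$ in $H_w$ with $\|R(\widetilde\eta)\|\leq\theta_1$ and $\|P_{H_w}\alpha-\widetilde\eta\|_2<\gamma$. For $\alpha'=P_K\alpha+\widetilde\eta$, we get
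$$
\|r(\alpha')-z_\xi\|\leq\theta_1+2\theta_1(\|z_\xi\|+\theta_1)^{1/2}+\theta_1^2,
$$
which is at most $\theta$ if $\theta_1$ is small enough.
\end{proof}

\begin{cor}\label{cor:Frames}\mbox{}
\begin{enumerate}
\item[(1)] For $0<\theta<1$, each bifinite $X\subseteq H$ contains a contractive tuple $f$ with $\|V(f)\|\leq\theta$ and $\ell(f)=(1-\theta)P_X$. In particular, $\|f\|_2^2=(1-\theta)\Tr(P_X)$.
\item[(2)] If $H_w\neq0$, then $H_w$ contains contractive tuples $f$ with $\|f\|_2$ arbitrarily large.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), apply Lemma \ref{lem:Spread} to a right basis $\xi$ of $K=X$, for which $z_\xi=P_X$, and set $f=\sqrt{1-\theta}\,\alpha$. For (2), since $\Tr(P_{H_w})=\infty$, Remark \ref{rem:ApproxBasis} gives bounded tuples $\xi$ in $H_w$ with $\ell(\xi)\leq1$ and $\|\xi\|_2$ arbitrarily large. Apply Lemma \ref{lem:Spread} with $K=0$ and $\theta=1$, and then apply Lemma \ref{lem:Cut} to $\alpha$.
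\end{proof}

\subsection{Vectors in general position}

\begin{lem}\label{lem:Random}
Let $A_0\subset A$, $B_0\subset B$, and $F\subset H$ be finite sets, and let $\gamma>0$. There is a $D_0>0$ with the following property. If a sub-bimodule $X$ contains a contractive tuple $f$ with $\|f\|_2^2\geq D_0$, then $X$ contains a bounded vector $w$ such that
$$
\|L(w)^*aL(w)-\tau(a)\|_2,\quad\|R(w)^*b\op R(w)-\tau(b)\|_2,\quad\|L(w)^*\xi\|,\quad\|R(w)^*\xi\|
$$
are all less than $\gamma$ for $a\in A_0$, $b\in B_0$, and $\xi\in F$.
\end{lem}
\begin{proof}
Set $D=\|f\|_2^2$, and define $\rho\in B$ and $\sigma\in A$, both of trace one, by
$$
\rho=D^{-1}\sum_iL(f_i)^*L(f_i)\quad\text{and}\quad\sigma\op=D^{-1}\sum_iR(f_i)^*R(f_i).
$$
There is a finitely supported probability measure $\mu$ on $U(A)$ for which $\int u^*au\,d\mu$ is close in norm to $\tau(a)$ for all $a\in A_0$, and $\int u\sigma u^*\,d\mu$ is close in norm to $1$. Indeed, Dixmier's theorem gives measures $\mu_1,\mu_2$ with the first and second property respectively, and $\mu_1*\mu_2$ has both. Similarly, choose $\nu$ on $U(B)$ with $\int vbv^*\,d\nu$ close to $\tau(b)$ for $b\in B_0$ and $\int v^*\rho v\,d\nu$ close to $1$.

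The tuple $g$ with entries $\mu(u)^{1/2}\nu(v)^{1/2}uf_iv$ is contractive, and $\|g\|_2^2=D$. Moreover,
$$
\Phi(a):=D^{-1}\sum_jL(g_j)^*aL(g_j)=\int v^*\Big(D^{-1}\sum_iL(f_i)^*\Big(\int u^*au\,d\mu\Big)L(f_i)\Big)v\,d\nu.
$$
So we may choose $\mu,\nu$ such that $\|\Phi(a)-\tau(a)\|<\gamma/2$ for $a\in A_0$, and such that the mirror estimate holds for $b\in B_0$.

Let $w=D^{-1/2}\sum_j\epsilon_jg_j$, where the $\epsilon_j$ are independent and uniformly distributed on the unit circle. The random variables $\overline{\epsilon_i}\epsilon_j$ for $i\neq j$ are orthonormal, so
\begin{align*}
\mathbb{E}\,\|L(w)^*aL(w)-\Phi(a)\|_2^2&\leq D^{-2}\|L(g)^*aL(g)\|_2^2\leq\|a\|^2/D\quad\text{and}\\
\mathbb{E}\,\|L(w)^*\xi\|^2&=D^{-1}\|L(g)^*\xi\|^2\leq\|\xi\|^2/D.
\end{align*}
The same bounds hold for $R$. If $D$ is large enough that the sum of all these bounds is less than $\gamma^2/4$, then some choice of the $\epsilon_j$ gives the required vector.
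\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stages and their dilations}\label{sec:Stages}

\begin{defn}
Let $0<\eps<1/3$. An \underline{$\eps$-stage} is a pair $(\zeta,K)$, where $K\subseteq H$ is bifinite and $\zeta$ is a contractive tuple in $K\oplus H_w$, such that:
\begin{enumerate}
\item[(S1)] the scalar matrix $S=V(\zeta)^*V(\zeta)$ satisfies $S-S^2\leq\eps$, and
\item[(S2)] $\omega_\zeta(y)\geq(1-\eps)\Tr(y)$ for all $y\in Q_K^+$, i.e., $z_\zeta\geq(1-\eps)P_K$.
\end{enumerate}
\end{defn}

A tuple of zeroes with $K=0$ is an $\eps$-stage, and appending zeroes to an $\eps$-stage gives an $\eps$-stage.

\begin{nota}\label{nota:Stage}
Fix an $\eps$-stage $(\zeta,K)$ of length $k$ and a number $\delta\in[3\eps,1)$. Set $H_1=K\oplus H_w$ and $T=\sqrt{1-\delta}\,\zeta$. Viewing $T$ as a tuple in $H_1$, we have four defect operators, each at least $\delta$:
\begin{align*}
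g&=1-L(T)^*L(T), & g'&=1-R(T)^*R(T),\\
d&=1-\ell(T), & d'&=1-r(T).
\end{align*}
\end{nota}

We will realize $g,g'$ as the Gram matrices of one tuple, and $d,d'$ approximately as $\ell$ and $r$ of another.

\subsection{Gram matrices in the coarse bimodule}

Let $\cC=L^2(A)\otimes L^2(B)$. In $\cC^{\oplus m}$, let $\Omega_j$ be the vector $\widehat1\otimes\widehat1$ in the $j$-th summand, and set $\Omega=(\Omega_1,\dots,\Omega_m)$. We call a tuple in $\cC^{\oplus m}$ \underline{algebraic} if its entries are finite sums of vectors $a\Omega_jb$. Such tuples are bounded.

\begin{lem}\label{lem:Coarse}\mbox{}
\begin{enumerate}
\item[(1)] For $a\in M_m(A\op)$ and $b\in M_m(B)$, the right Gram matrix of $\Omega b+a\cdot\Omega$ is
$$
b^*b+b^*\tau(a)+\tau(a)^*b+\tau(a^*a).
$$
\item[(2)] For each algebraic $k$-tuple $W$, there is a constant $c_W$ such that for all $l$, all $a\in M_{k,l}(A\op)$, and all $b\in M_{k,l}(B)$,
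$$
\|L(a\cdot W)\|\leq c_W\|\tau(a^*a)\|^{1/2}\quad\text{and}\quad\|R(Wb)\|\leq c_W\|\tau(b^*b)\|^{1/2}.
$$
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\xi,\eta$ have entries in $(L^2(A)\otimes\widehat1)^{\oplus m}$, then $L(\xi)^*L(\eta)$ is a scalar matrix, so it equals $\tau(R(\xi)^*R(\eta))$ by Equation \eqref{eq:Scalar}. Apply this to $\Omega$ and $a\cdot\Omega$.

(2) By linearity, assume the only nonzero entry of $W$ is $W_i=\widehat{a_0}\otimes\widehat{b_0}\in\cC$. Then $L(a\cdot W)=(a_0\op v_i)\otimes b_0$, where $v_i\colon\C^l\to L^2(A)$ sends the $j$-th standard vector to $\widehat{a_{ij}}$. Since $\sum_iv_i^*v_i=\tau(a^*a)$, the first inequality follows. The second is its mirror image.
\end{proof}

\begin{lem}\label{lem:Gram}
There is an algebraic $k$-tuple $W$ in $\cC^{\oplus3k}$ whose right and left Gram matrices are $g$ and $g'$.
\end{lem}
\begin{proof}
Let $h=1-L(\zeta)^*L(\zeta)$ and $h'=1-R(\zeta)^*R(\zeta)$, so that $g=\delta+(1-\delta)h$ and $g'=\delta+(1-\delta)h'$. Both $h$ and $h'$ are positive contractions with $\tau(h)=\tau(h')=c$, where $c=1-S$. Set $s=\tau(h^2)-c^2$ and $s'=\tau(h'^2)-c^2$. By (S1),
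$$
0\leq s,s'\leq c-c^2\leq\eps.
$$
By Lemma \ref{lem:Coarse}, the tuple
$$
W^1=\Omega h+(h'-c)\cdot\Omega=\Omega(h-c)+h'\cdot\Omega
$$
in $\cC^{\oplus k}$ has right and left Gram matrices $h^2+s'$ and $h'^2+s$. It remains to account for
\begin{align*}
n&=g-(1-\delta)(h^2+s')=\delta+(1-\delta)(h-h^2-s')\quad\text{and}\\
n'&=g'-(1-\delta)(h'^2+s)=\delta+(1-\delta)(h'-h'^2-s).
\end{align*}
We have $n,n'\geq\delta-\eps$, and both have expectation
$$
\nu=\delta+(1-\delta)(c-c^2-s-s')\leq\delta+\eps.
$$
As $\delta\geq3\eps$, it follows that $n,n'\geq\nu/2$. The tuple $W^2=\Omega(n-\nu/2)^{1/2}$ has Gram matrices $n-\nu/2$ and $\nu/2$, and $W^3=(n'-\nu/2)^{1/2}\cdot\Omega$ has Gram matrices $\nu/2$ and $n'-\nu/2$. Take $W=\sqrt{1-\delta}\,W^1\oplus W^2\oplus W^3$.
\end{proof}

\subsection{The defect operators on $H$}

\begin{lem}\label{lem:Defect}
Let $\cF$ be a finite set of test projections under $P_{H_1}$, and let $\theta>0$. There is an $l$ such that for every $\gamma>0$, there are bounded $l$-tuples $\eta,\eta'$ in $H_1$ with:
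\begin{enumerate}
\item[(1)] $\|\eta-\eta'\|_2<\gamma$ and $\|V(\eta)\|,\|V(\eta')\|\leq\theta$,
\item[(2)] $\ell(\eta)\leq d+\theta$ and $r(\eta')\leq d'+\theta$, and
\item[(3)] $\omega_T(y)+\omega_\eta(y)>|y|-\theta$ for all $y\in\cF$.
\end{enumerate}
\end{lem}
\begin{proof}
We work on $H_1$. Set $z=P_K-z_T$, so that
$$
\Tr(yd)=\Tr(yz)=\Tr\op(yd')\quad\text{for all }y\in Q_K.
$$
By (S2), $0\leq z\leq\delta+\eps\leq2\delta$. Hence $x=d-z/2$ and $x'=d'-z/2$ are positive contractions.

We claim $x^{1/2}$ preserves bounded tuples. Append to $T$ the image under $(z/2)^{1/2}$ of a finite right basis of $K$. This gives a bounded tuple $\sigma$ with $1-x=\ell(\sigma)$. Let $\phi(t)=(1+\sqrt{1-t})^{-1}$, so that $\sqrt{1-t}=1-t\phi(t)$. Then for a bounded tuple $\beta$,
$$
x^{1/2}\beta=\beta-\sigma b\quad\text{where}\quad b=\phi\big(L(\sigma)^*L(\sigma)\big)L(\sigma)^*L(\beta),
$$
which proves the claim.

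Let $\xi=x^{1/2}\beta^n$, with $\beta^n$ as in Remark \ref{rem:ApproxBasis} for $H_1$. Then $\ell(\xi)\leq x$, and hence $z_\xi\leq z/2$. As $n\to\infty$, we have $\ell(\xi)\to x$ strongly and $z_\xi\to z/2$ in the finite dimensional algebra $Q_K$. In the same way, we get bounded tuples $\xi'$ with $r(\xi')\leq x'$ and $z_{\xi'}\leq z/2$, for which $r(\xi')\to x'$ and $z_{\xi'}\to z/2$.

Fix a large $n$ and a small $\theta_1\leq\theta/3$. Lemma \ref{lem:Spread} for $\xi$ and its mirror image for $\xi'$ give tuples $\alpha,\alpha'$ and $\kappa,\kappa'$ with
$$
\ell(\alpha)=\ell(\xi),\quad\|r(\alpha')-z_\xi\|\leq\theta_1,\qquad r(\kappa')=r(\xi'),\quad\|\ell(\kappa)-z_{\xi'}\|\leq\theta_1,
$$
and $\|V(\alpha)\|,\|V(\kappa')\|\leq\theta_1$. Their lengths are fixed, while $\|\alpha-\alpha'\|_2$ and $\|\kappa-\kappa'\|_2$ are as small as we like. So $\eta=(\alpha,\kappa)$ and $\eta'=(\alpha',\kappa')$ satisfy (1) and (2). For $y\in\cF\cap C$,
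$$
\omega_T(y)+\omega_\eta(y)\geq\Tr\big(y(\ell(T)+\ell(\xi)+z_{\xi'})\big)-\theta_1|y|.
$$
Since $\ell(T)+x+z/2=1$, this exceeds $|y|-\theta/2$ if $n$ is large and $\theta_1$ is small. For $y\in\cF\cap C\op$, the same bound holds with $\eta'$ in place of $\eta$, and
$$
|\omega_\eta(y)-\omega_{\eta'}(y)|\leq2\theta\sqrt l\,\|\eta-\eta'\|_2.
$$
Taking $\|\eta-\eta'\|_2$ small gives (3).
\end{proof}

\subsection{A simultaneous dilation}

\begin{prop}\label{prop:Dilate}
Let $\cF$ be a finite set of test projections under $P_{H_1}$, and let $\theta>0$. There is a contractive tuple $Z=Z^0\oplus Z^1$ in $H_1\oplus\cC^{\oplus3k}$, of length at least $k$ and with $Z^1$ algebraic, such that:
\begin{enumerate}
\item[(1)] $\|V(Z)^*V(Z)-(1_k\oplus0)\|<\theta$,
\item[(2)] $\|Z^0_i-T_i\|<\theta$ for $i\leq k$, and
\item[(3)] $\omega_{Z^0}(y)>|y|-\theta$ for all $y\in\cF$.
\end{enumerate}
\end{prop}
\begin{proof}
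Take $W$ from Lemma \ref{lem:Gram}. Next fix a small $\theta_1>0$, and take $l$ and $\eta,\eta'$ from Lemma \ref{lem:Defect} for $\theta_1$, with $\gamma$ to be chosen last. Set
$$
b=g^{-1}L(T)^*L(\eta),\qquad a=g'^{-1}R(T)^*R(\eta'),\qquad\chi=-Wb-a\cdot W,
$$
and consider the $(k+l)$-tuples
$$
Y=(T\oplus W,\ \eta\oplus\chi)\quad\text{and}\quad Y'=(T\oplus W,\ \eta'\oplus\chi).
$$
By Equation \eqref{eq:Scalar}, $\tau(a^*a)\leq\delta^{-2}V(\eta')^*V(\eta')\leq\theta_1^2/\delta^2$, and likewise for $b$. So by Lemma \ref{lem:Coarse},
\begin{equation}\label{eq:Small}
\|L(a\cdot W)\|\leq c_W\theta_1/\delta\quad\text{and}\quad\|R(Wb)\|\leq c_W\theta_1/\delta.
\end{equation}
Thus $L(Y)$ is within $c_W\theta_1/\delta$ of
$$
\begin{pmatrix}L(T)&L(\eta)\\L(W)&-L(W)b\end{pmatrix}.
$$
The first column is an isometry, since $L(W)^*L(W)=g$. The two columns have orthogonal ranges, since $L(T)^*L(\eta)=gb$. The second column has Gram matrix
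$$
L(\eta)^*\big(1+L(T)g^{-1}L(T)^*\big)L(\eta)=L(\eta)^*d^{-1}L(\eta),
$$
whose norm is $\|d^{-1/2}\ell(\eta)d^{-1/2}\|\leq1+\theta_1/\delta$. Together with the mirror computation, this gives
$$
\|L(Y)\|,\ \|R(Y')\|\leq\lambda:=(1+\theta_1/\delta)^{1/2}+c_W\theta_1/\delta.
$$
Moreover, $V(T\oplus W)$ is an isometry, and $\|V(\eta\oplus\chi)\|\leq\theta_1+2c_W\theta_1/\delta$ by \eqref{eq:Small}. Since $c_W$ and $\delta$ do not depend on $\theta_1$, the tuple $\lambda^{-1}Y$ satisfies (1)--(3) with $\theta/2$ in place of $\theta$ once $\theta_1$ is small.

Finally, $\|Y-Y'\|_2<\gamma$, and $l$ does not depend on $\gamma$. For small $\gamma$, Lemma \ref{lem:Cut} gives a contractive $Z=t\lambda^{-1}pYq$ which is close enough to $\lambda^{-1}Y$ to satisfy (1)--(3). Its component in $\cC^{\oplus3k}$ is algebraic.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extremality implies the existence of two-sided bases}

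Let $\cK$ be the set of sequences in $H$ whose initial segments are all contractive, with the topology of entrywise weak convergence. We regard contractive tuples as points of $\cK$ by appending zeroes. Since contractivity is a weakly closed condition, $\cK$ is compact and metrizable. The functions $\zeta\mapsto\|\zeta_i\|$ and $\zeta\mapsto\omega_\zeta(y)=\sum_i\|y\zeta_i\|^2$, for projections $y$, are lower semicontinuous on $\cK$.

\subsection{Returning to $H$}\label{sec:Return}

\begin{prop}\label{prop:Improve}
Suppose $H$ is extremal of infinite dimension, and assume Notation \ref{nota:Stage}. Let $\cU\subseteq\cK$ be a neighborhood of $T$, let $K^+\supseteq K$ be bifinite, let $\cF$ be a finite set of test projections under $P_{H_w}$, and let $0<\eps'<1/3$. There is an $\eps'$-stage $(\zeta',K')$ with $\zeta'\in\cU$ and $K'\supseteq K^+$ such that
$$
\|\zeta'_i\|>1-\eps'\ \text{ for }i\leq k\qquad\text{and}\qquad\omega_{\zeta'}(y)>|y|-\eps'\ \text{ for }y\in\cF.
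$$
\end{prop}
\begin{proof}
There is a finite set $F\subset H$ of unit vectors such that $\zeta'\in\cK$ lies in $\cU$ whenever $|\langle\zeta'_i-T_i,\xi\rangle|$ is small enough, uniformly in $i$ and in $\xi\in F$. Fix a small $\theta>0$, and take $Z$ from Proposition \ref{prop:Dilate} for the set $\cF\cup\{P_K\}$.

\medskip\noindent\underline{Step 1: Small supports.}
Write the entries of $Z^1$ as sums of vectors $a\Omega_jb$, using at most $n$ distinct elements $a$ and $n$ distinct elements $b$. Let $(e_\mu)\subset A$ and $(e'_\nu)\subset B$ be partitions of unity into $s\geq n/\theta$ projections of equal trace. The map
$$
\widehat a\otimes\widehat b\longmapsto\big(\widehat{ae_\mu}\otimes\widehat{e'_\nu b}\big)_{\mu,\nu}
$$
is a bimodule isometry $\cC\to\cC^{\oplus s^2}$, so it preserves Gram matrices. The left support of $ae_\mu$ and the right support of $e'_\nu b$ have trace at most $1/s$. Applying this map to each summand, we may assume $Z^1$ is an algebraic tuple in $\cC^{\oplus m}$ whose $j$-th component lies in $p_j\cC q_j$, for projections $p_j\in A$ and $q_j\in B$ of trace at most $\theta$.

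\medskip\noindent\underline{Step 2: Replacing the coarse bimodule.}
Choose $w_1,\dots,w_m$ in turn by Lemma \ref{lem:Random} and Corollary \ref{cor:Frames}, as follows.
\begin{itemize}
\item If $H_w\neq0$, choose all $w_j$ in $H_w$.
\item If $H_w=0$, choose $w_j\in X_j$, where $X_1,\dots,X_m$ are mutually orthogonal bifinite sub-bimodules of $H\ominus K^+$. This is possible because the complement of any bifinite sub-bimodule contains bifinite sub-bimodules of arbitrarily large dimension.
\end{itemize}
Let $\pi$ be the linear map on algebraic vectors given by $a\Omega_jb\mapsto aw_jb$, and set $Y=Z^0+\pi(Z^1)$. We have
$$
L(aw_jb)^*L(a'w_{j'}b')=b^*L(w_j)^*a^*a'L(w_{j'})b',
$$
and $\|L(w)^*L(\xi)\|_2=\|L(w)^*\xi\|$ for right bounded $\xi$. When choosing $w_j$, we include in the finite sets of Lemma \ref{lem:Random} the elements $a^*a'$, the vectors $a^*a'w_{j'}$ for $j'<j$, and the vectors $a^*\xi$. Here $a,a'$ run over the coefficients of $Z^1$, and $\xi$ runs over $F$, the entries $Z^0_i$, and the vectors $yZ_i^0$ for $y\in\cF\cup\{P_K\}$. We also include the mirror data. As the tolerance in Lemma \ref{lem:Random} tends to zero:
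\begin{itemize}
\item both Gram matrices of $Y$ converge in $\|\cdot\|_2$ to those of $Z$, and
\item the inner products of the entries of $\pi(Z^1)$ with these vectors $\xi$ tend to zero.
\end{itemize}
Note also that $\omega_Y(y)\geq\omega_{Z^0}(y)+2\operatorname{Re}\sum_i\langle\pi(Z^1_i),yZ^0_i\rangle$.

The length of $Y$ is fixed, and $Z$ is contractive. So by Lemmata \ref{lem:Truncate} and \ref{lem:Cut}, there are contractive tuples $Y'=tpYq$ with $\|Y-Y'\|_2\to0$. For a small enough tolerance, we get
\begin{equation}\label{eq:Transplanted}
\|V(Y')^*V(Y')-(1_k\oplus0)\|<\theta,\qquad|\langle Y'_i-T_i,\xi\rangle|<\theta,\qquad\omega_{Y'}(y)>|y|-\theta
\end{equation}
for $i\leq k$, $\xi\in F$, and $y\in\cF\cup\{P_K\}$.

If $H_w\neq0$, then $Y'$ lies in $K\oplus H_w$. If $H_w=0$, then $Y'$ lies in $K\oplus X_1\oplus\cdots\oplus X_m$. In this case, replace $p_j$ by the left support of $pp_j$ and $q_j$ by the right support of $q_jq$. These projections still have trace at most $\theta$, and $P_{X_j}Y'$ lies in $p_jX_jq_j$.

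\medskip\noindent\underline{Step 3: Filling the new summands.}
Set $X_0=K^+\ominus K$ and $p_0=q_0=0$. Let $J=\{0\}$ if $H_w\neq0$, and $J=\{0,\dots,m\}$ otherwise. Put $X=\bigoplus_{j\in J}X_j$ and $K'=K\oplus X$. For $j\in J$, take a tuple $f^j$ in $X_j$ as in (1) of Corollary \ref{cor:Frames}. Let $\zeta'$ be the concatenation of $Y'$ and the tuples $(1-p_j)f^j(1-q_j)$.

These pieces generate mutually orthogonal right modules and mutually orthogonal left modules. Hence $\zeta'$ is a contractive tuple in $K'\oplus H_w$, and $S'=V(\zeta')^*V(\zeta')$ is block diagonal. By \eqref{eq:Transplanted}, $S'$ is within $\theta$ of the projection $1_k\oplus0$. Therefore
$$
S'-S'^2\leq3\theta,\qquad\|\zeta'_i\|^2\geq1-\theta\ \text{ for }i\leq k,\qquad\|\zeta'_i\|^2\leq\theta\ \text{ for }i>k.
$$
For small $\theta$, this and \eqref{eq:Transplanted} give every assertion except (S2).

Since $\ell(\zeta')\leq1$, the functional $\psi=\Tr-\,\omega_{\zeta'}$ is positive on $Q_{K'}$. Choose $c_K$ with $\|y\|\leq c_K\Tr(y)$ on $Q_K^+$. Then $\psi(y)\leq\|y\|\psi(P_K)\leq c_K\theta\Tr(y)$ for $y\in Q_K^+$. If $y\in Q_X^+$, set $y_j=P_{X_j}yP_{X_j}$. The operators $y_j,p_j,q_j\op$ commute, so
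\begin{align*}
\omega_{\zeta'}(y)&\geq\sum_{j\in J}\omega_{f^j}\big(y_j(1-p_j-q_j\op)\big)\\
&\geq\sum_{j\in J}\Big((1-\theta)\Tr(y_j)-\Tr(y_jp_j)-\Tr\op(y_jq_j\op)\Big)\geq(1-3\theta)\Tr(y).
\end{align*}
Here $\Tr(y_jp_j)=\tau(p_j)\Tr(y_j)$ by uniqueness of the trace on $A$, and similarly for $q_j$. Finally, each $y\in Q_{K'}^+$ satisfies $y\leq2(P_KyP_K+P_XyP_X)$, so
$$
\psi(y)\leq2\max(c_K,3)\,\theta\Tr(y).
$$
As $c_K$ does not depend on $\theta$, (S2) holds for small $\theta$.
\end{proof}

\subsection{Proofs of the main results}\label{sec:Proof}

We finish with a Baire category argument in a weakly compact set of approximate solutions. This device is familiar from convex integration, e.g., \cite{DS}.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
$(3)\Rightarrow(2)$ is trivial. $(2)\Rightarrow(1)$ is \cite[Remark 4.5]{Pen}: if $\zeta$ is a two-sided basis, then $\Tr(P_K)=\omega_\zeta(P_K)=\Tr\op(P_K)$ by Equation \eqref{eq:Trace}.

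\medskip\noindent\underline{$(1)\Rightarrow(3)$:}
Suppose $H$ is extremal of infinite dimension. Let $\cG\subset\cK$ be the set of all $\sqrt{1-\delta}\,\zeta$, where $(\zeta,K)$ is an $\eps$-stage for some $K$ and $\eps$, and $3\eps\leq\delta<1$. Then $\overline\cG$ is compact and metrizable, and it contains $0$.

Fix a countable set $\mathcal Y$ of test projections which consists of a sequence of projections onto bifinite sub-bimodules increasing to $P_{H_d}$, a sequence in $C$ increasing to $P_{H_w}$, and a sequence in $C\op$ increasing to $P_{H_w}$. By lower semicontinuity, the sets
$$
\{\zeta\in\overline\cG\mid\|\zeta_i\|>1-1/n\}\quad\text{and}\quad\{\zeta\in\overline\cG\mid\omega_\zeta(y)>|y|-1/n\}
$$
are open in $\overline\cG$ for $i,n\geq1$ and $y\in\mathcal Y$.

We claim each is dense. Let $T=\sqrt{1-\delta}\,\zeta\in\cG$, and append zeroes so that $\zeta$ has length at least $i$. Apply Proposition \ref{prop:Improve}, with $y\in\cF$ if $y\leq P_{H_w}$, and with $K^+\supseteq yH$ otherwise. In the latter case, (S2) gives $\omega_{\zeta'}(y)\geq(1-\eps')|y|$. As $\eps'\to0$ and $\cU$ shrinks, the points $\sqrt{1-3\eps'}\,\zeta'\in\cG$ converge to $T$, and they eventually lie in the given open set. This proves the claim.

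By Baire's theorem, there is a $\zeta\in\cK$ with $\|\zeta_i\|=1$ for all $i$ and $\omega_\zeta(y)\geq|y|$ for all $y\in\mathcal Y$. Each Gram matrix of an initial segment of $\zeta$ is at most $1$ and has the same trace as $1$, so it equals $1$. The operator $x=1-\sum_i\ell(\zeta_i)$ is positive, and $\Tr(yxy)=|y|-\omega_\zeta(y)\leq0$ for $y\in\mathcal Y\cap C$. So $xy=0$ for these $y$, and since their ranges span $H$, we get $x=0$. Likewise $\sum_ir(\zeta_i)=1$. Thus $\zeta$ is a two-sided orthonormal basis.

\medskip\noindent\underline{$(1)\Rightarrow(2)$:}
Only the case where $H\neq0$ is bifinite remains. Then $H^{\oplus\infty}$ is extremal, since either trace of a positive matrix over $Q_H$ is the sum of the traces of its diagonal entries. Projecting a two-sided orthonormal basis of $H^{\oplus\infty}$ onto one summand gives a two-sided basis of $H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Subfactor}]
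The first statement is Theorem \ref{thm:Main}. Suppose $N\subset M$ is extremal, and set $H=L^2(M)\ominus L^2(N)$. Let $p\in N$ be a projection of trace $1/2$, and let $q=1-p$. The $pNp-qNq$ sub-bimodules of $pHq$ are the spaces $pKq$ for sub-bimodules $K\subseteq H$. Since $\tau(p)=\tau(q)$, the bimodule $pKq$ has the same dimensions as $K$. So $pHq$ has a two-sided orthonormal basis by Theorem \ref{thm:Main}.

Dividing by $\sqrt2$, we get vectors $\xi_i\in pHq$ such that, over $N$,
$$
L(\xi_i)^*L(\xi_j)=\delta_{i,j}q\quad\text{and}\quad L(\xi_i^*)^*L(\xi_j^*)=\delta_{i,j}p.
$$
The spaces $\xi_iN$ span $pH$, and the spaces $\xi_i^*N$ span $qH$. Set $\zeta_i=\xi_i+\xi_i^*$. As $pH\perp qH$, we have $L(\zeta_i)^*L(\zeta_j)=\delta_{i,j}1$. Since $\xi_i=\zeta_iq$ and $\xi_i^*=\zeta_ip$, the $\zeta_i$ form a right orthonormal basis of $H$. Adjoining $\widehat1$ gives a self-adjoint right orthonormal basis of $L^2(M)$, and taking adjoints shows it is a left orthonormal basis as well.
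\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:Examples}

All factors in this section have separable preduals.

\begin{ex}[Subgroups]
Let a countable group $\Gamma$ act outerly on a $II_1$-factor $P$, and let $N=P\rtimes\Lambda\subset P\rtimes\Gamma=M$. The $N-N$ sub-bimodules of $L^2(M)$ correspond to unions of double cosets, and their two dimensions count left and right cosets. So extremality is exactly the condition for a common transversal. It fails for $\Gamma=\langle a,t\mid tat^{-1}=a^2\rangle$ and $\Lambda=\langle a\rangle$, so an irreducible subfactor of infinite index need not have a two-sided basis.
\end{ex}

\begin{ex}[Summands of non-integer dimension]
Let $N\subset M$ be extremal of finite, non-integer index, and let $P$ be a $II_1$-factor. As an $N-N$ bimodule, $L^2(M\,\overline\otimes\,P)$ is an infinite sum of copies of $L^2(M)$. None of these copies has an orthonormal basis, even on one side, but $N\subset M\,\overline\otimes\,P$ has a two-sided orthonormal basis. Corollary \ref{cor:Subfactor} likewise applies to every infinite index, irreducible, quasi-regular inclusion which is unimodular in the sense of \cite{PSV}.
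\end{ex}

\begin{ex}[Wandering subspaces]
Let $\Gamma,\Lambda$ be countably infinite i.c.c. groups. Let $H$ be a separable unitary representation of $\Gamma\times\Lambda$ whose restriction to each factor is an infinite multiple of the regular representation, so $H$ is an $L\Gamma-L\Lambda$ bimodule. A two-sided orthonormal basis of $H$ is the same as an orthonormal basis of a closed subspace $E$ such that
$$
H=\bigoplus_{g\in\Gamma}gE=\bigoplus_{h\in\Lambda}hE.
$$
By Theorem \ref{thm:Main}, such an $E$ exists if and only if every subrepresentation has equal $\Gamma$- and $\Lambda$-dimensions. In particular, $E$ exists whenever $H$ is irreducible.
\end{ex}

\end{document}
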